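\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[The optimal radius of resonance in elastostatics]
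{On the Optimal Radius of Anomalous Localized Resonance for the Elastostatic System with an Arbitrary Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a planar elastic structure in which a core $\Sigma\subset B_1$ is embedded in a plasmonic disk $B_R$. Li and Liu found resonant sources at every distance $R<q<R^{3/2}$, for a core of any shape. We extend this range to $R<q<R^2$ for every measurable core and almost every Poisson ratio. For smooth cores the exceptional ratios form a set of Hausdorff dimension zero. Both the radius and the rate of blow-up are optimal. For a connected core, every dipole in the mirror image of the shell is weakly resonant, and for elliptic cores in any position we compute the growth exponent of every source. Finally, we construct a simply connected, non-Lipschitz core for which $R^{3/2}$ cannot be improved at a prescribed Poisson ratio. The proofs combine variational principles with spectral averaging in the Poisson ratio.
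\end{abstract}

\maketitle

\section{Introduction}

A shell with negative material parameters may dissipate an unbounded amount of energy as its loss tends to zero, and whether it does so depends on the position of the source. This is anomalous localized resonance (ALR), discovered in \cite{NMM}. For the Laplace equation it has been analysed by spectral methods \cite{ACKLM}, by variational methods \cite{KLSW} and by reflections \cite{Ng}. Eccentric and certain non-circular shells are treated in \cite{YL,Al}.

For the Lam\'e system the spectral method was introduced in \cite{AJKKY} and the variational method by Li and Liu \cite{LL}. Later work treats concentric disks \cite{AKKY}, concentric balls \cite{DLL}, and radial structures at finite frequency \cite{DLL2,LLZ}. For a planar core of arbitrary shape, the best result known to us is still the main theorem of \cite{LL}. Our purpose is to find its optimal form. We begin by describing the model.

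Let $B_r$ be the open disk of radius $r$ centred at the origin, and fix $R>1$. A \emph{core} is a measurable set $\Sigma$ with $\ol\Sigma\subset B_R$, and the \emph{shell} is $S=B_R\setminus\Sigma$. Let $\mathbf C$ be the isotropic elasticity tensor with Lam\'e constants $\lambda,\mu$, where $\mu>0$ and $\lambda+\mu>0$. Put
\[
\kappa=\frac{\lambda+3\mu}{\lambda+\mu}\in(1,\infty),\qquad
A=\begin{cases}-1/\kappa&\text{in }S,\\ 1&\text{in }\R^2\setminus S.\end{cases}
\]
The Poisson ratio is $(3-\kappa)/4$, and $-1/\kappa$ is the plasmon constant of \cite{LL}. A \emph{source} is a real $f\in H^{-1}(\R^2)^2$ with zero average and compact support in $\R^2\setminus\ol{B_R}$. For $\delta>0$ let $u_\delta$ be the decaying solution of
\begin{equation}\label{eq:lame}
\nabla\cdot\big((A+\jj\delta)\mathbf C\nabla^su_\delta\big)=f\quad\text{in }\R^2 .
\end{equation}
Here $\nabla^s$ is the symmetric gradient. We write $\jj$ for the imaginary unit of the loss, because $i$ will be used to identify $\R^2$ with $\C$. The dissipated energy is
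\[
\E_\delta(f)=\frac\delta2\int_{\R^2}\big(\lambda|\nabla\cdot u_\delta|^2+2\mu|\nabla^su_\delta|^2\big).
\]

\begin{defn}
A source $f$ is \emph{resonant} if $\E_\delta(f)\to\infty$ as $\delta\to0$, and \emph{weakly resonant} if $\limsup_{\delta\to0}\E_\delta(f)=\infty$. Its \emph{growth exponent} is
\[
\alpha(f)=\limsup_{\delta\to0}\frac{\log^+\E_\delta(f)}{\log(1/\delta)} .
\]
\end{defn}

Li and Liu \cite[Theorem 3.2]{LL} proved that, for a Lipschitz core $\Sigma\subset B_1$, each circle $\p B_q$ with $R<q<R^{3/2}$ carries a resonant source. For $\Sigma=B_1$ they also found a special class of non-resonant sources beyond $R^{3/2}$. Ando, Kang, Kim and Yu \cite{AKKY} then showed, by separation of variables, that the critical radius of dipoles for $\Sigma=B_1$ is $R^2$. We go beyond these results in four respects. Throughout, $z^*=R^2/\bar z$ is the mirror image of $z$ in $\p B_R$.

\begin{enumerate}
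\item For every core $\Sigma\subset B_1$ and almost every $\kappa$, each circle $\p B_q$ with $q=R^{1+\theta}$, $0<\theta<1$, carries a source with $\E_\delta\ge\delta^{\theta-1+o(1)}$. The set of $\kappa$ for which $\p B_q$ carries no resonant source is empty if $\theta<1/2$, which is the theorem of \cite{LL}. Otherwise it has Hausdorff dimension at most $2-1/\theta$, and dimension zero if the core is smooth (Theorem~\ref{thm:main}).

\item For a connected core and almost every $\kappa$, we bound the growth exponent of \emph{every} source from below by a harmonic measure. In particular, for a Jordan core, every dipole at a point $y$ with $y^*\notin\ol\Sigma$ is weakly resonant (Theorem~\ref{thm:all}).

\item For an elliptic or circular core in any position this bound is an equality, and the critical curve for dipoles is the mirror image of $\p\Sigma$ (Theorem~\ref{thm:ellipse}). Hence the radius and the rate in (1) are optimal.

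\item The exceptional set in (1) cannot be removed. For each $\kappa\ne2$ there is a simply connected domain $\Sigma\subset B_1$ for which no source beyond $R^{3/2}$ is resonant (Theorem~\ref{thm:counter}).
\end{enumerate}

The core in (4) has microstructure at infinitely many scales. We do not know whether the exceptional set in (1) is empty for all Lipschitz cores.

The main new observation is that, at the contrast $-1/\kappa$, the system reduces to a quadratic form in which $\kappa$ appears only as the coefficient of a semidefinite term. Spectral averaging, a tool from the theory of random operators \cite{SW,CH}, can then replace all information on the spectrum of the core.

Section~\ref{sec:var} contains the variational principles, the reduction and the averaging estimate. Statements (1)--(3) are proved in Section~\ref{sec:alr}, and (4) in Section~\ref{sec:exc}.

\section{Variational principles and averaging in the Poisson ratio}\label{sec:var}

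\subsection{Preliminaries}

We write points as $z=x_1+ix_2$ and real displacements as $u=u_1+iu_2$. Let $\cH$ be the space of $u\in H^1_{\rm loc}(\C;\C)$ with $\nabla u\in L^2$, modulo constants. It is a real Hilbert space with
\[
\la u,v\ra=\re\int\p u\,\ol{\p v}=\re\int\db u\,\ol{\db v}.
\]
Test functions are dense in $\cH$, and both $\p$ and $\db$ map $\cH$ isometrically onto $L^2(\C)$. We identify bounded functionals, and in particular sources, with elements of $\cH$. Real Hilbert spaces are complexified with $\jj$ when necessary.

The energy density of $u$ is
\[
4(\lambda+\mu)(\re\p u)^2+4\mu|\db u|^2=2(\lambda+\mu)\big[2(\re\p u)^2+(\kappa-1)|\db u|^2\big].
\]
Define a symmetric operator $T$ on $\cH$ by
\[
\la Tu,u\ra=\frac{\kappa}{\kappa^2-1}\int A\big[2(\re\p u)^2+(\kappa-1)|\db u|^2\big],
\]
and let $T_1$ be the same operator with $A\equiv1$. Up to a constant factor in $f$, equation \eqref{eq:lame} reads $(T+\jj\delta T_1)u_\delta=f$. Since $\int|\db u|^2=\int|\p u|^2$, we have
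\begin{equation}\label{eq:T1}
\p(T_1u)=\frac{\kappa}{\kappa-1}\re\p u+\frac{i\kappa}{\kappa+1}\im\p u,\qquad T_1\ge\tfrac12 .
\end{equation}
The same identity and $\kappa A=-1+(\kappa+1)(1-\one_S)$ give $T=L+\Pi$, where
\begin{equation}\label{eq:LP}
\p(Lu)=\frac{1-2\cdot\one_S}{\kappa-1}\re\p u-\frac{i}{\kappa+1}\im\p u,\qquad
\db(\Pi u)=(1-\one_S)\db u .
\end{equation}
The operator $L$ is symmetric and invertible, and $\Pi$ is the orthogonal projection onto
\[
\cG=\{g\in\cH:\ \db g=0\text{ a.e. in }S\}.
\]
Elements of $\cG$ are holomorphic in $S^\circ=B_R\setminus\ol\Sigma$. Below $0<\delta\le1$ unless stated otherwise, and the constants $c,C>0$ never depend on $\delta$.

\subsection{Primal and dual variational principles}

For a bounded symmetric operator $Q$ on a real Hilbert space and a vector $\ell$, set
\[
e_\delta(Q,\ell)=\delta\la(Q^2+\delta^2)^{-1}\ell,\ell\ra\quad(\delta>0),\qquad e_\delta(\ell)=e_\delta(T,\ell).
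\]
The square root of $e_\delta(Q,\cdot)$ is a Hilbert norm, and
\begin{equation}\label{eq:elem}
e_\delta(Q,\ell)\le\frac{\|\ell\|^2}{\delta},\qquad e_\delta(Q,Qv)\le\delta\|v\|^2,\qquad
\frac\delta s\,e_s\le e_\delta\le\frac s\delta\,e_s\quad(\delta\le s).
\end{equation}
The next lemma is an abstract form of the principles in \cite{KLSW,LL}.

\begin{lem}\label{lem:var}
We have
\begin{equation}\label{eq:var}
e_\delta(Q,\ell)=\min_v\big(\delta\|v\|^2+\delta^{-1}\|\ell-Qv\|^2\big)
=\sup_{v\ne0}\frac{\la\ell,v\ra^2}{\delta\|v\|^2+\delta^{-1}\|Qv\|^2}.
\end{equation}
Moreover, $c\,e_\delta(f)\le\E_\delta(f)\le Ce_\delta(f)$ for all sources $f$.
\end{lem}

\begin{proof}
The minimum is attained at $v=Q(Q^2+\delta^2)^{-1}\ell$. The second formula is the Cauchy--Schwarz inequality for $\delta+Q^2/\delta$. Now regard $Q$ as a bilinear form and $\ell$ as a functional. By the first formula, passing to an equivalent inner product changes $e_\delta$ by a bounded factor. For the inner product $\la T_1\cdot,\cdot\ra$, the quantity $e_\delta(f)$ becomes a constant multiple of $\E_\delta(f)$.
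\end{proof}

Define $V:\cG\to L^2(S;\R)$ by $Vg=\re\p g|_S$. For $\tau\in\R$ define a symmetric operator $Q_\tau$ on $\cG$ by
\begin{equation}\label{eq:Q}
\la Q_\tau g,h\ra=\re\int_\C\p g\,\p h-\tau\la Vg,Vh\ra .
\end{equation}
Thus $Q_\tau=Q_0-\tau V^*V$, and none of $\cG$, $Q_0$, $V$ depends on $\kappa$. Whenever $\kappa$ and $\tau$ occur together, they are related by
\[
\tau=2-2/\kappa\in(0,2).
\]

\begin{lem}\label{lem:red}
For $\ell\in\cG$ and $f\in\cH$,
\[
e_\delta(\ell)\le Ce_\delta(Q_\tau,\ell),\qquad
e_\delta(f)\le C\delta\|f\|^2+Ce_\delta(Q_\tau,\Pi L^{-1}f).
\]
\end{lem}

\begin{proof}
For $g\in\cG$ we have $TL^{-1}g=g+\Pi L^{-1}g\in\cG$. By \eqref{eq:LP},
\[
\la g+L^{-1}g,g\ra=\int\big(\kappa-2(\kappa-1)\one_S\big)(\re\p g)^2-\kappa\int(\im\p g)^2=\kappa\la Q_\tau g,g\ra .
\]
Hence $TL^{-1}=\kappa Q_\tau$ on $\cG$. The first inequality follows by taking $v=\kappa^{-1}L^{-1}g$ in the minimum in \eqref{eq:var}. The second follows from the first, from \eqref{eq:elem}, and from $f=TL^{-1}f-\Pi L^{-1}f$.
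\end{proof}

\subsection{Averaging in the Poisson ratio}

For a compact set $K\subset S^\circ$ put
\[
M_K(\tau,\delta)=\sup_{0\ne g\in\cG}\ \frac{\sup_K|\re g'|^2}{\delta\|g\|^2+\delta^{-1}\|Q_\tau g\|^2}.
\]
By \eqref{eq:var},
\begin{equation}\label{eq:useM}
|\la\ell,g\ra|\le\Lambda\sup_K|\re g'|\ \text{ for all }g\in\cG
\quad\Longrightarrow\quad e_\delta(Q_\tau,\ell)\le\Lambda^2M_K(\tau,\delta).
\end{equation}
Since $\re g'$ is harmonic, $\sup_K|\re g'|\le C\|Vg\|$, and so $M_K\le C/\delta$. On average, however, $M_K$ is bounded.

\begin{lem}\label{lem:avg}
We have $\int_\R M_K(\tau,\delta)\,d\tau\le C_K$ for all $\delta$.
\end{lem}

\begin{proof}
We first recall the spectral averaging argument. Let $k\in L^2(S;\R)$. For complex $\tau$ with $\im\tau\ge0$, put $g=(Q_\tau-\jj\delta)^{-1}V^*k$ and $F(\tau)=\la Vg,k\ra$. The function $F$ is holomorphic, and
\[
\im F(\tau)=\delta\|g\|^2+\im\tau\,\|Vg\|^2\le\|Vg\|\,\|k\|.
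\]
Therefore $0\le\im F(\tau)\le\|k\|^2/\im\tau$. For real $\tau$ we have $\im F(\tau)=e_\delta(Q_\tau,V^*k)$. The Poisson representation gives
\[
\frac1\pi\int_\R\frac{t^2}{\tau^2+t^2}\,e_\delta(Q_\tau,V^*k)\,d\tau\le t\im F(\jj t)\le\|k\|^2 .
\]
Letting $t\to\infty$, we obtain $\int_\R e_\delta(Q_\tau,V^*k)\,d\tau\le\pi\|k\|^2$.

Let $K'\subset S^\circ$ be a compact neighbourhood of $K$. For $w\in K'$ the mean value property gives $\re g'(w)=\la Vg,k_w\ra$ with $\|k_w\|\le C$. Also $\sup_K|\re g'|^2\le C\int_{K'}|\re g'|^2$. By \eqref{eq:var},
\[
M_K(\tau,\delta)\le C\int_{K'}e_\delta(Q_\tau,V^*k_w)\,dw ,
\]
and it remains to integrate in $\tau$.
\end{proof}

\begin{defn}
For a given core, set
\[
\eps(\kappa)=\sup_K\ \limsup_{\delta\to0}\frac{\log^+M_K(\tau,\delta)}{\log(1/\delta)}\in[0,1].
\]
We call $\kappa$ \emph{regular} if, for every $K$, we have $M_K(\tau,\delta)=O(\log^2(2/\delta))$ and $\liminf_{\delta\to0}M_K(\tau,\delta)<\infty$. A regular $\kappa$ has $\eps(\kappa)=0$.
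\end{defn}

\begin{lem}\label{lem:dim}
For every core the following hold.
\begin{enumerate}
\item Almost every $\kappa$ is regular.
\item $\dim_H\{\kappa:\eps(\kappa)\ge s\}\le1-s$ for $0<s\le1$.
\item If $\Sigma$ is a $C^\infty$ Jordan domain, then $\dim_H\{\kappa:\eps(\kappa)>0\}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider countably many sets $K$, and so we fix one. Since $\|V\|\le1$, the quantity $M_K(\tau,\delta)$ changes by a bounded factor when $\tau$ moves by at most $\delta$, or when $\delta$ changes by a factor of at most $2$.

By Lemma~\ref{lem:avg}, $\sum_nn^{-2}M_K(\tau,2^{-n})$ is integrable in $\tau$. Together with Fatou's lemma this proves (1).

Let $Z(s,\delta)=\{\tau:M_K(\tau,\delta)>\delta^{-s}\}$. By Lemma~\ref{lem:avg}, the set $Z(s,2^{-n})$ meets at most $C2^{n(1-s)}$ dyadic intervals of length $2^{-n}$. Hence $\limsup_nZ(s,2^{-n})$ has dimension at most $1-s$. If $\eps(\kappa)>s$, then $\tau$ belongs to this set for some $K$. Applying this to exponents that increase to the given one proves (2).

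For (3), restrict $\tau$ to a compact subinterval of $(0,2)$. Let $\varphi$ be holomorphic in $S^\circ$ with $\varphi'\in L^2$. Extend it harmonically to $\Sigma$ and to $\C\setminus\ol{B_R}$, obtaining $\tilde\varphi\in\cG$. For $g\in\cG$,
\begin{equation}\label{eq:smooth}
\la Q_\tau g,\tilde\varphi\ra=-\frac\tau2\re\int_Sg'\,\ol{\varphi'}
+\Big(1-\frac\tau2\Big)\re\int_Sg'\varphi'+\re\int_{\C\setminus S}\p g\,\p\tilde\varphi .
\end{equation}
We claim that the last two terms are bounded by $C_l\|g\|\,\|\varphi\|_{H^{-l}(\p S)}$ for every $l$. Parametrize each component of $\p S$ by a conformal map $\Theta$ from the unit disk onto the adjacent component of the complement of $\ol S$ in the Riemann sphere. In this parameter the Cauchy kernel differs from that of the circle by a smooth kernel. Since $\oint_{\p S}\varphi(z)(z-w)^{-1}dz=0$ for $w\notin\ol S$, the positive-frequency part of $\varphi\circ\Theta$ is obtained from $\varphi|_{\p S}$ by a smoothing operator. This part determines $\p\tilde\varphi$ off $S$, which bounds the last term. Next,
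\[
\int_Sg'\varphi'=\frac1{2i}\oint_{\p S}\bar z\,g'\varphi'\,dz .
\]
Up to smoothing terms, both $g\circ\Theta$ and $\varphi\circ\Theta$ have only non-positive frequencies. This integral is therefore a Hankel form with smooth symbol, and the claim follows.

Apply \eqref{eq:smooth} to those $\varphi$ whose Fourier coefficients of order at most $n$ vanish on both components of $\p S$. They form a subspace of codimension at most $Cn$, on which $\|\varphi\|_{H^{-l}(\p S)}\le Cn^{-l}\|\varphi'\|_{L^2(S)}$. Passing to its orthogonal complement, we find subspaces $X_n\subset L^2(S;\R)$ with $\dim X_n\le Cn$ and
\begin{equation}\label{eq:dist}
\dist(Vg,X_n)\le C\|Q_\tau g\|+C_ln^{-l}\|g\|,\qquad g\in\cG .
\end{equation}

Fix $0<2\eta<s<1$ and let $n=\lceil\delta^{-\eta}\rceil$. Suppose that the points $\tau_j\in Z(s,\delta)$ are $\delta^{s/2}$-separated. There are $g_j\in\cG$ with
\[
\|Vg_j\|=1,\qquad\|g_j\|^2\le C\delta^{s-1},\qquad\|Q_{\tau_j}g_j\|^2\le C\delta^{s+1}.
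\]
Then
\[
|\tau_j-\tau_k|\,|\la Vg_j,Vg_k\ra|=|\la Q_{\tau_j}g_j,g_k\ra-\la g_j,Q_{\tau_k}g_k\ra|\le C\delta^s .
\]
By \eqref{eq:dist} with $l\ge1/\eta$, the Gram matrix of the projections of the $Vg_j$ onto $X_n$ differs from the identity by $O(\delta^{s/2})$ in each entry. Since $n\delta^{s/2}\to0$, any $\dim X_n+1$ of these projections would be linearly independent for small $\delta$. So there are at most $Cn$ points $\tau_j$, and our part of $Z(s,\delta)$ is covered by $C\delta^{-\eta}$ intervals of length $2\delta^{s/2}$. The limit superior along $\delta=2^{-k}$ thus has dimension at most $2\eta/s$. Let $\eta\to0$ and take a countable union over $s$.
\end{proof}

\section{Anomalous localized resonance up to the mirror image of the core}\label{sec:alr}

\subsection{Perfect plasmon waves}

Let $\psi$ be holomorphic near $\ol{B_R}$, and put $\psi^\sharp(z)=\ol{\psi(z^*)}$. Define $\wh\psi\in\cH$ by
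\begin{equation}\label{eq:wave}
\wh\psi=\begin{cases}\ol\psi,&|z|\le R,\\[2pt]
\psi^\sharp-\kappa^{-1}(z-z^*)\,\ol{(\psi^\sharp)'},&|z|>R.\end{cases}
\end{equation}
For $\psi=z^k$ these are the perfect plasmon waves of \cite[Lemma 3.1]{LL}. For a set $X$ on which $\psi$ is defined, let $F_{X,\psi}\in\cH$ be the functional
\[
\la F_{X,\psi},v\ra=\re\int_X\psi'\,\db v .
\]
We write $\|\psi'\|$ for the norm in $L^2(B_R)$.

\begin{lem}\label{lem:wave}
We have $T_1\wh\psi=F_{B_R,\psi}$, $T\wh\psi=F_{\Sigma,\psi}$, and
\begin{equation}\label{eq:norms}
\la T_1\wh\psi,\wh\psi\ra=\|T_1\wh\psi\|^2=\|\psi'\|^2,\qquad\|\wh\psi\|^2\le2\|\psi'\|^2 .
\end{equation}
If $\Gamma\subset B_R$ is a smooth Jordan curve enclosing $\ol\Sigma$ and $s>\eps(\kappa)$, then
\begin{equation}\label{eq:key}
e_\delta(T\wh\psi)\le C\delta^{-s}\sup_\Gamma|\psi|^2
\end{equation}
with $C$ independent of $\psi$.
\end{lem}

\begin{proof}
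In $B_R$ we have $\p\wh\psi=0$. Outside, $\p\wh\psi=(\psi^\sharp)'-\kappa^{-1}\ol{(\psi^\sharp)'}$. By \eqref{eq:T1}, $T_1\wh\psi$ is the function equal to $\ol\psi$ inside and to $\psi^\sharp$ outside. Its $\db$-derivative is $\one_{B_R}\ol{\psi'}$. This gives the first identity and \eqref{eq:norms}. Since $\p\wh\psi=0$ in $S$, \eqref{eq:LP} yields $(T_1-T)\wh\psi=(I-\Pi)\wh\psi=F_{S,\psi}$, which is the second identity.

In particular $T\wh\psi\in\cG$. For $g\in\cG$, Stokes' formula inside $\Gamma$ gives
\[
\la T\wh\psi,g\ra=\re\frac1{2i}\oint_\Gamma\psi'g\,dz=-\re\frac1{2i}\oint_\Gamma\psi g'\,dz .
\]
We may subtract any constant from $g'$ in the last integral. For a suitable imaginary constant, the difference is bounded on $\Gamma$ by $C\sup_K|\re g'|$, where $K\subset S^\circ$ is a compact neighbourhood of $\Gamma$. Now \eqref{eq:key} follows from \eqref{eq:useM} and Lemma~\ref{lem:red}.
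\end{proof}

\subsection{ALR up to the radius $R^2$ with an arbitrary core}

Let $f_k$ be the force with density $(\cos kt,-\sin kt)$ with respect to arc length on $\p B_q$, where $t$ is the polar angle.

\begin{thm}\label{thm:main}
Let $\Sigma\subset B_1$ be measurable, and let $q=R^{1+\theta}$ with $0<\theta<1$. If $(1+\eps(\kappa))\theta<1$, then there is a resonant source $f=\sum_{k\ge1}\gamma_kf_k$ on $\p B_q$, with $|\gamma_k|\le k^{-2}$, such that
\begin{equation}\label{eq:rate}
\liminf_{\delta\to0}\frac{\log\E_\delta(f)}{\log(1/\delta)}\ge1-(1+\eps(\kappa))\theta .
\end{equation}
Consequently:
\begin{enumerate}
\item For $\kappa$ outside a null set independent of $q$, every circle $\p B_q$ with $R<q<R^2$ carries a resonant source with $\E_\delta(f)\ge\delta^{\theta-1+o(1)}$.
\item If $\Sigma$ is a $C^\infty$ Jordan domain, this null set has Hausdorff dimension zero.
\item For any $\Sigma$, the set of $\kappa$ for which $\p B_q$ carries no resonant source is empty if $\theta<1/2$, and has Hausdorff dimension at most $2-1/\theta$ if $\theta\ge1/2$.
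\end{enumerate}
\end{thm}

\begin{proof}
Statements (1)--(3) follow from the first assertion, Lemma~\ref{lem:dim} and the bound $\eps(\kappa)\le1$.

Fix $s>\eps(\kappa)$ with $(1+s)\theta<1$. Let $k=k(\delta)$ be the least integer with $R^{2k}\ge\delta^{-1-s}$. Put $\psi=z^k$, so that $\|\psi'\|^2=\pi kR^{2k}$. Apply \eqref{eq:key} with an exponent between $\eps(\kappa)$ and $s$, and with $\Gamma=\p B_r$ for $r>1$ sufficiently close to $1$. We obtain $e_\delta(T\wh\psi)=o(\delta^{-s})$. Thus, for small $\delta$,
\[
e_\delta(T\wh\psi)\le\tfrac14\delta\|\psi'\|^2 .
\]
As test function we take $w=\delta^2(T^2+\delta^2)^{-1}\wh\psi$. The spectral theorem and \eqref{eq:norms} give
\[
\|\wh\psi-w\|^2\le\delta^{-1}e_\delta(T\wh\psi)\le\tfrac14\|\psi'\|^2,\qquad
\delta\|w\|^2+\delta^{-1}\|Tw\|^2\le\delta\|\wh\psi\|^2\le2\delta\|\psi'\|^2 .
\]
Hence $\la T_1\wh\psi,w\ra\ge\frac12\|\psi'\|^2$, and \eqref{eq:var} yields
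\begin{equation}\label{eq:low}
e_\delta(T_1\wh\psi)\ge\frac{\pi kR^{2k}}{8\delta}.
\end{equation}

We now move the source from $\p B_R$ to $\p B_q$. Let $\wh\psi^{\,q}$ be the wave \eqref{eq:wave} with $q$ in place of $R$. By Lemma~\ref{lem:wave} and Stokes' formula,
\[
T_1\wh\psi^{\,q}=F_{B_q,\psi}=\tfrac12kq^{k-1}f_k .
\]
The field $v=\wh\psi^{\,q}-\wh\psi$ vanishes in $B_R$. So $T_1v=Tv$, and $e_\delta(T_1v)\le C\delta kq^{2k}$ by \eqref{eq:elem}. This is negligible compared with \eqref{eq:low}, because $\delta^2(q/R)^{2k}\le C\delta^{2-(1+s)\theta}\to0$. For small $\delta$ we conclude that
\begin{equation}\label{eq:mode}
e_\delta(f_k)\ge\frac{c}{k\delta}\Big(\frac Rq\Big)^{2k}\ge\frac ck\,\delta^{(1+s)\theta-1}.
\end{equation}

It remains to rule out cancellation between modes. Let $f=\sum_k\xi_kk^{-2}f_k$, where the $\xi_k$ are independent and uniformly distributed in $[-1,1]$. For any norm and any $y\ne0$, the set of $\xi\in\R$ with $\|x+\xi y\|\le a\|y\|$ has length at most $2a$. Take $\delta=2^{-n}$ and condition on all variables except $\xi_{k(\delta)}$. We see that
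\[
e_\delta(f)\ge n^{-4}k(\delta)^{-4}e_\delta(f_{k(\delta)})
\]
with probability at least $1-n^{-2}$. By the Borel--Cantelli lemma, almost surely this holds for each admissible rational $s$ and all large $n$. Since $k(2^{-n})=O(n)$, \eqref{eq:rate} follows from \eqref{eq:mode}, \eqref{eq:elem} and Lemma~\ref{lem:var}.
\end{proof}

\begin{rem}
The argument of \cite{LL} corresponds to the trivial bound $e_\delta(T\wh\psi)\le\delta^{-1}\|T\wh\psi\|^2$. Estimate \eqref{eq:key} saves the factor $\delta^{-1}$, and this turns $R^{3/2}$ into $R^2$.
\end{rem}

\subsection{General sources and the shape of the core}

From now on in this section, $\ol\Sigma\subset B_R$ is connected and contains more than one point. The component $S_0$ of $S^\circ$ adjacent to $\p B_R$ is then conformally an annulus. Let $\omega$ be harmonic in $S_0$, equal to $1$ on $\p B_R$ and to $0$ on the rest of $\p S_0$. Extend it by zero to $B_R$. For $0<t<1$ let $\Gamma_t$ be the analytic Jordan curve $\{\omega=t\}$, and put $|\psi|_t=\sup_{\Gamma_t}|\psi|$. For a source $f$ define
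\[
\omega(f)=\inf\big\{t\in(0,1):\ |\la f,\wh\psi\ra|\le C_t|\psi|_t\text{ for some $C_t$ and all }\psi\big\}.
\]
By \eqref{eq:wave},
\begin{equation}\label{eq:supp}
\omega(f)\le\max_{y\in\supp f}\omega(y^*).
\end{equation}

We call $f$ a \emph{dipole at $y$} if it is supported in a closed disk centred at $y$ and disjoint from $\ol{B_R}$, and if for some $(a,b)\ne(0,0)$
\[
\la f,v\ra=\re\big(a\,\p v(y)+b\,\db v(y)\big)
\]
whenever $v$ solves the homogeneous Lam\'e system near that disk. Such sources are obtained by cutting off the field of a point dipole near its singularity, which makes the energy finite. For a dipole, \eqref{eq:wave} gives
\begin{equation}\label{eq:dip}
\la f,\wh\psi\ra=\re\big(a'\psi'(y^*)+b'\psi''(y^*)\big),\qquad(a',b')\ne(0,0).
\end{equation}
Indeed, $b\ne0$ implies $b'\ne0$. If $b=0$, then $a'\ne0$ because $X\mapsto X-\bar X/\kappa$ is invertible.

We shall use classical rational interpolation \cite{Wa,ST}. The Green equilibrium probability measure of $\ol\Sigma$ in $B_R$ has Green potential $m(1-\omega)$ in $S_0$, for some $m>0$. Approximate it weakly by normalized counting measures of $n$ points of $\ol\Sigma$. Let $b_n$ be the Blaschke product of $B_R$ with these zeros, and let $b_0=1$. Then
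\begin{equation}\label{eq:bl}
|b_n|=e^{nm(\omega-1)+o(n)}\quad\text{locally uniformly in }S_0 .
\end{equation}
Since the zeros stay in a compact set, $|b_n'|\le Cn$ in $\ol{B_R}$, and $|b_n|\ge e^{cn}$ on any fixed, slightly larger circle.

Let $f$ be a dipole with $y^*\in S_0$, and let $j\in\{1,2\}$ be the order of the functional \eqref{eq:dip}. For a suitable unimodular multiple $p_n$ of $(z-y^*)^jb_n$ we have
\begin{equation}\label{eq:peak}
\la f,\wh{p_n}\ra=e^{nm(\omega(y^*)-1)+o(n)},\qquad|p_n|_t=e^{nm(t-1)+o(n)},\qquad\|p_n'\|\le Cn .
\end{equation}
By \eqref{eq:dip} and \eqref{eq:peak}, every dipole at $y$ has $\omega(f)=\omega(y^*)$.

\begin{thm}\label{thm:all}
Suppose that $\eps(\kappa)=0$, as is the case for almost every $\kappa$. Then $\alpha(f)\ge\omega(f)$ for every source $f$. In particular, every dipole at a point $y$ with $y^*\in S_0$ is weakly resonant, with growth exponent at least $\omega(y^*)$.
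\end{thm}

\begin{proof}
For real $x$ and $s>0$,
\[
1=\frac{\delta^2}{x^2+\delta^2}+\int_\delta^\infty\frac{2sx}{(x^2+s^2)^2}\,x\,ds,
\qquad\frac{2s|x|}{(x^2+s^2)^2}\le\frac1s\cdot\frac{s}{x^2+s^2}.
\]
By the spectral theorem for $T$ and the Cauchy--Schwarz inequality,
\[
|\la f,\wh\psi\ra|\le\big(\delta e_\delta(f)\big)^{1/2}\|\wh\psi\|+\int_\delta^\infty\big(e_s(f)\,e_s(T\wh\psi)\big)^{1/2}\,\frac{ds}s .
\]
Fix $\eta\in(0,1)$ and let $e^*_\delta=\max_{\delta\le s\le1}e_s(f)$. The integral over $s>1$ is at most $\|f\|\,\|T\wh\psi\|\le Ce_1(f)^{1/2}|\psi|_\eta$. For $s\le1$, \eqref{eq:key} gives $e_s(T\wh\psi)\le Cs^{-2\eta}|\psi|_\eta^2$. Therefore
\begin{equation}\label{eq:two}
|\la f,\wh\psi\ra|\le C_\eta\,\delta^{-\eta}(e_\delta^*)^{1/2}\big(\delta^{1/2}\|\psi'\|+|\psi|_\eta\big).
\end{equation}

Let $\alpha(f)<t<1$ and $4\eta<t-\alpha(f)$. Given $\psi$, consider the interpolants
\[
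I_n\psi(z)=\frac1{2\pi i}\oint_{\Gamma_t}\Big(1-\frac{b_n(z)}{b_n(\zeta)}\Big)\frac{\psi(\zeta)}{\zeta-z}\,d\zeta .
\]
They are holomorphic near $\ol{B_R}$, and $I_0\psi=0$. Moving the contour slightly beyond $\p B_R$ shows that $I_n\psi\to\psi$ in $C^1(\ol{B_R})$. By \eqref{eq:bl}, uniformly in $\psi$,
\[
|\psi-I_n\psi|_\eta\le e^{nm(\eta-t)+o(n)}|\psi|_t,\qquad\|(I_n\psi)'\|\le e^{nm(1-t)+o(n)}|\psi|_t .
\]
Apply \eqref{eq:two} to $I_{n+1}\psi-I_n\psi$ with $\delta=e^{-2nm}$, and use $e^*_\delta\le C\delta^{-\alpha(f)-\eta}$. Summing over $n$, we obtain
\[
|\la f,\wh\psi\ra|\le C\sum_ne^{nm(\alpha(f)+4\eta-t)+o(n)}|\psi|_t\le C|\psi|_t .
\]
Thus $\omega(f)\le t$, as required.
\end{proof}

\subsection{The critical curve for elliptic cores}

\begin{thm}\label{thm:ellipse}
Let $\Sigma\Subset B_R$ be the interior of an ellipse or a circle, in any position, and suppose that $\eps(\kappa)=0$.
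\begin{enumerate}
\item Every source satisfies $\alpha(f)=\omega(f)$.
\item Every dipole at a point $y$ with $y^*\notin\ol\Sigma$ is resonant, and $\E_\delta(f)=\delta^{-\omega(y^*)+o(1)}$.
\item If $\kappa$ is regular and $(\supp f)^*\subset\Sigma$, then $f$ is not resonant, and $\E_\delta(f)=O(\log^2(2/\delta))$.
\end{enumerate}
\end{thm}

The upper bounds rest on the following construction.

\begin{lem}\label{lem:ell}
Let $\Sigma'\Subset\Sigma$ be an ellipse, let $\Phi$ be holomorphic near $\ol{B_R}$, and let $c_1\in\C$. Let $\phi=c_1z+\phi_0$, where $\phi_0$ is holomorphic and bounded by $\Lambda\ge1$ in $\C\setminus\ol{\Sigma'}$. Suppose that $N\in\cH$ satisfies
\[
\p N=\kappa\Phi'-\ol{\Phi'}\ \text{ in }B_R,\qquad N=\kappa\Phi+\phi\ \text{ on }\p B_R .
\]
Then
\[
e_\delta(T_1N)\le C\delta\|N\|^2+C\Lambda^2\big(1+M_K(\tau,\delta)\big),
\]
where $C$ and the compact set $K\subset S^\circ$ do not depend on $\phi_0$, $\Lambda$ or $N$.
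\end{lem}

\begin{proof}
We first find $p$ and $r$, holomorphic and bounded by $C\Lambda$ in a fixed neighbourhood of $\ol\Sigma$, such that
\begin{equation}\label{eq:bits}
\phi=z\bar p+\bar r\quad\text{on }\p\Sigma .
\end{equation}
This property is invariant under complex affine maps. So for this step we may assume that $\p\Sigma$ is given by $z=\zeta+\rho/\zeta$, $|\zeta|=1$, where $0\le\rho<1$. On this curve $\ol{\phi_0}=H(\zeta)$, where $H$ is holomorphic and bounded by $\Lambda$ in a fixed disk of radius greater than $1$. For $z$ near $\ol\Sigma$, both roots of $\zeta^2-z\zeta+\rho$ lie in that disk. Let $p_0(z)\zeta+r_0(z)$ be the polynomial that interpolates $H$ at these roots. By Hermite's formula, $p_0$ and $r_0$ are holomorphic and bounded by $C\Lambda$. On $\p\Sigma$ we have $\zeta=(z-\rho\bar z)/(1-\rho^2)$, and \eqref{eq:bits} follows.

Define $g_0\in\cG$ by
\[
g_0=N\ \text{ in }\C\setminus B_R,\qquad g_0=\kappa\Phi+\phi\ \text{ in }S,\qquad g_0=\kappa\Phi+z\bar p+\bar r\ \text{ in }\Sigma .
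\]
Then $\|g_0\|\le C(\|N\|+\Lambda)$. Put $\ell=\kappa^{-1}\Pi L^{-1}T_1N-Q_\tau g_0$. By \eqref{eq:T1} and \eqref{eq:LP},
\[
\kappa^{-1}\la T_1N,L^{-1}g\ra=\re\int\p N\,\p g-2\int_S\re\p N\,\re\p g .
\]
In $S$ we have $2\re\p N=\tau\kappa\re\Phi'$. Hence, for $g\in\cG$,
\begin{equation}\label{eq:res}
\la\ell,g\ra=\re\int_{B_R}\p(N-g_0)\,\p g+\tau\int_S\re\phi'\,\re g' .
\end{equation}
The function $\p(N-g_0)$ equals $-\ol{\Phi'}-\phi'$ in $S$. In $\Sigma$ it equals $-\ol{G'}$, where $G$ is a holomorphic primitive of $\Phi'+p$. Stokes' formula gives
\[
\int_\Sigma\ol{G'}\,\p g=\frac1{2i}\oint_{\p\Sigma}\ol G\,dg,\qquad
\int_S\db\beta\,g'=\frac1{2i}\oint_{\p S}\beta\,dg\quad\text{for }\beta=\ol\Phi,\ \ol\phi,\ \bar z\phi' .
\]
So $\la\ell,g\ra=\re\oint_{\p S}\beta_0\,dg$ for a real-analytic $\beta_0$. As $\p S$ is analytic, $\beta_0$ extends holomorphically to a fixed neighbourhood of $\p S$, with bound $C\Lambda$. Moving the contours into $S^\circ$, we obtain $|\la\ell,g\ra|\le C\Lambda\sup_{K_0}|g'|$ for a fixed connected compact set $K_0\subset S^\circ$.

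Finally, \eqref{eq:res} vanishes if $g=iz$ in $B_R$, because $N-g_0=0$ on $\p B_R$. We may therefore subtract an imaginary constant from $g'$. This gives $|\la\ell,g\ra|\le C\Lambda\sup_K|\re g'|$ for a compact neighbourhood $K$ of $K_0$. Now use \eqref{eq:useM}, \eqref{eq:elem} and Lemma~\ref{lem:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellipse}]
Let $N=T_1^{-1}f$. Near $\ol{B_R}$ it has the Kolosov--Muskhelishvili form $N=\kappa\Phi-z\ol{\Phi'}-\ol\Psi$ with $\Phi,\Psi$ holomorphic \cite{Mu}. On $\p B_R$ we have $N=\kappa\Phi+\phi$, where
\[
\phi(z)=-z\,\ol{\Phi'(z^*)}-\ol{\Psi(z^*)}=c_1z+\phi_0(z).
\]
Here $\phi_0$ is holomorphic near $\{|z|\ge R\}$. After adding a constant to $N$, it vanishes at infinity. By Lemma~\ref{lem:wave},
\[
\la f,\wh\psi\ra=\la N,T_1\wh\psi\ra=\re\frac1{2i}\oint_{\p B_R}\psi'\phi_0\,dz .
\]
Suppose that this is bounded by $C\sup_\Gamma|\psi|$ for a smooth Jordan curve $\Gamma\subset B_R$. Then $\phi_0$ extends holomorphically to the exterior of $\Gamma$. Indeed, by the Hahn--Banach theorem, $\frac1{2i}\oint\psi'\phi_0\,dz=\int\psi\,d\nu$ for a measure $\nu$ on $\Gamma$ of total mass zero. Taking $\psi=\log(1-z/w)$ with $|w|>R$, and fixing $z_0\in\Gamma$, we get
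\[
-\pi\phi_0(w)=\int\log\frac{w-z}{w-z_0}\,d\nu(z),
\]
which provides the extension.

For (3), take for $\Gamma$ an ellipse inside $\Sigma$ that encloses $(\supp f)^*$. Lemma~\ref{lem:ell} gives $e_\delta(f)\le C(1+M_K(\tau,\delta))$, and (3) follows from the definition of regularity.

For (1), let $\omega(f)<t<1$. Choose ellipses $\Sigma''\Subset\Sigma'\Subset\Sigma$ so close to $\Sigma$ that the level curve $\Gamma''_t$ associated with $\Sigma''$ lies outside $\Gamma_{t'}$ for some $t'>\omega(f)$. Then $\phi_0$ is holomorphic on and outside $\Gamma_t''$. Let $b_n$ and $m$ be associated with $\Sigma''$, and put
\[
\phi_n(z)=\frac1{2\pi i}\oint_{\Gamma''_t}\Big(1-\frac{b_n(\zeta)}{b_n(z)}\Big)\frac{\phi_0(\zeta)}{z-\zeta}\,d\zeta,\qquad n\ge1 .
\]
This is a rational function with poles in $\ol{\Sigma''}$, and it vanishes at infinity. By \eqref{eq:bl} and the maximum principle,
\[
\sup_{\C\setminus\Sigma'}|\phi_n|\le e^{nmt+o(n)},\qquad\|\phi_0-\phi_n\|_{C^1(\p B_R)}\le e^{nm(t-1)+o(n)} .
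\]
Let $\psi_n(z)=\ol{(\phi_0-\phi_n)(z^*)}$. Then $N-\wh{\psi_n}$ satisfies the hypotheses of Lemma~\ref{lem:ell} with $\phi_n$ in place of $\phi_0$. If $e^{-2nm}$ is comparable to $\delta$, we obtain
\[
e_\delta(f)\le2\delta^{-1}\|\psi_n'\|^2+2e_\delta\big(T_1(N-\wh{\psi_n})\big)\le\delta^{-t-o(1)} .
\]
Hence $\alpha(f)\le\omega(f)$. The opposite inequality is Theorem~\ref{thm:all}.

For (2), write $\gamma=\omega(y^*)>0$ and return to the $b_n$ and $m$ of $\Sigma$. Insert the functions \eqref{eq:peak} into \eqref{eq:two}, with $e^{-2nm}$ comparable to $\delta$. Since $\eta$ is arbitrary, $e_\delta^*\ge\delta^{-\gamma+o(1)}$. By (1), $e_s(f)\le C_\eta s^{-\gamma-\eta}$ for every $\eta>0$. So the maximum defining $e_\delta^*$ is attained at some $s=\delta^{1-o(1)}$. By \eqref{eq:elem}, $e_\delta(f)\ge(\delta/s)e^*_\delta\ge\delta^{-\gamma+o(1)}$.
\end{proof}

\begin{rem}
Let $\Sigma=B_1$ and let $\kappa$ be regular. By (3), no source supported beyond $R^2$ is resonant. By (1) and \eqref{eq:supp}, a source on $\p B_q$ with $q=R^{1+\theta}<R^2$ has $\alpha(f)\le1-\theta$. Thus neither the radius nor the exponent in Theorem~\ref{thm:main}(1) can be improved.
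\end{rem}

\section{Can the exceptional Poisson ratios be removed?}\label{sec:exc}

For general cores the answer is no. At a prescribed Poisson ratio, the radius found in \cite{LL} may be the exact one.

\begin{thm}\label{thm:counter}
Let $R>1$ and $\kappa\ne2$, that is, $\lambda\ne\mu$. There are a simply connected domain $\Sigma\subset B_1$ and a sequence $\delta_n\to0$ such that $\E_{\delta_n}(f)\to0$ for every source $f$ supported in $\{|z|>R^{3/2}\}$.
\end{thm}

The core will contain thin rings of a composite of the two materials. Each ring screens everything inside it. In this section $K$ denotes a planar bulk modulus; that of $\mathbf C$ is $\lambda+\mu$.

\subsection{A screening composite}

We use the following result of Francfort and Murat \cite{FM}; see \cite{LO} for the planar case. Take two positive isotropic materials with moduli $(K_1,\mu_1)$ and $(K_2,\mu_2)$, and let $0<\vartheta<1$. There is a finite-rank laminate, with geometry depending only on $\vartheta$, whose effective tensor is isotropic and has the Hashin--Shtrikman moduli
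\begin{equation}\label{eq:HS}
\frac1{K_*+\mu_1}=\frac{1-\vartheta}{K_1+\mu_1}+\frac{\vartheta}{K_2+\mu_1},\qquad
\frac1{\mu_*+\tilde\mu}=\frac{1-\vartheta}{\mu_1+\tilde\mu}+\frac{\vartheta}{\mu_2+\tilde\mu},
\end{equation}
where $1/\tilde\mu=1/\mu_1+2/K_1$. We say that material $1$ \emph{coats} material $2$.

\begin{lem}\label{lem:comp}
Let $\kappa\ne2$. There are real rational functions $K_*(\zeta)$ and $\mu_*(\zeta)$, positive for $\zeta>1$, with the following properties.
\begin{enumerate}
\item $\mu_*(0)=-K_*(0)=\mu/\kappa^2$.
\item $\im K_*\ge(\lambda+\mu)\im\zeta$ and $\im\mu_*\ge\mu\im\zeta$ whenever $\im\zeta>0$.
\item On any annulus there are functions $A_j$ with values in $\{1,-1/\kappa\}$ such that, for all rational $\zeta\in[2,3]$, the tensors $(A_j+\zeta)\mathbf C$ H-converge to the isotropic tensor $\mathbf C_*(\zeta)$ with moduli $K_*(\zeta),\mu_*(\zeta)$.
\end{enumerate}
\end{lem}

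\begin{proof}
We apply \eqref{eq:HS} finitely many times, starting from $(1+\zeta)\mathbf C$ and $(\zeta-1/\kappa)\mathbf C$. Property (3) then follows by a diagonal argument. Property (2) holds because $\im\tilde\mu>0$, and weighted harmonic means preserve each half-plane $\{\im w\ge b\}$ with $b>0$. It remains to achieve (1).

In the variables $x=1/K$, $y=1/\mu$ and $p=x+y$, formula \eqref{eq:HS} becomes
\begin{equation}\label{eq:HS2}
x_*=x_1+\frac{\vartheta p_1(x_2-x_1)}{p_1+(1-\vartheta)(x_2-x_1)},\qquad
y_*=y_1+\frac{2\vartheta p_1(y_2-y_1)}{2p_1+(1-\vartheta)(y_2-y_1)}.
\end{equation}
Call a real pair $(x,y)$ \emph{attainable} if it is reached at $\zeta=0$ in finitely many such steps, with non-zero denominators. The rule \eqref{eq:HS2} commutes with the map
\[
(x,y)\mapsto\frac{2}{\kappa+1}(\mu x+1,\ \mu y-1),
\]
an instance of the invariance in \cite{CLM}. After this change of variables, the positive material is $(1,0)$, the negative one is $(2-\kappa,-2)$, and the target is $(2-2\kappa,\,2\kappa-2)$.

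First let the positive material coat the negative one. This gives
\[
y_*=-2,\qquad x_*=\frac{2-\kappa}{2-\kappa+\vartheta(\kappa-1)} .
\]
Take $\vartheta$ near $1$. Since $\kappa\ne2$, we attain all pairs with $y=-2$ and $p$ in some open interval $I\subset(-\infty,-1)$.

Next let such a material, with $p_1\in I$, coat $(1,0)$. For $1<d<\sqrt2$ choose $\vartheta=d(1+p_1)/(d+2p_1)\in(0,1)$. Both denominators in \eqref{eq:HS2} are negative, and
\[
y_*=d-2,\qquad p_*=\frac{(2-d^2)p_1+d(3-2d)}{2(1-d)-dp_1}.
\]
As a function of $p_1$, this changes sign at $d(2d-3)/(2-d^2)$. That number runs from $-1$ to $-\infty$ as $d$ runs from $1$ to $\sqrt2$. Hence, for each $y$ in some open interval $J\subset(-1,0)$, all sufficiently small values of $p$ are attainable. When $y_1=y_2$, the rule \eqref{eq:HS2} reads $1/p_*=(1-\vartheta)/p_1+\vartheta/p_2$. Using small $p_1,p_2$ of opposite signs, we attain \emph{every} pair with $y\in J$.

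Finally let $(x_*,y_*)$ be the target, so that $y_*=-x_*>0$. Choose $y_1<y_2$ in $J$ with $2/(y_2-y_1)\ne3/(y_*-y_1)$. We must solve
\[
\frac{\vartheta}{y_*-y_1}=\frac1{y_2-y_1}+\frac{1-\vartheta}{2p_1},\qquad
\frac{\vartheta}{x_*-x_1}=\frac1{x_2-x_1}+\frac{1-\vartheta}{p_1}.
\]
For $\vartheta$ near $1$ the first equation determines $p_1\ne0$, and $p_1\to0$ as $\vartheta\to1$. The second then prescribes a value of $1/(x_2-x_1)$ that tends to $2/(y_2-y_1)-3/(y_*-y_1)\ne0$. So $x_2$ is determined as well, and the target is attainable.
\end{proof}

\subsection{Non-resonance beyond $R^{3/2}$}

Let $0<r'<r<1$ with $\sigma:=1-r^2/R^2\ne\kappa-1$. A \emph{screened medium} is obtained from \eqref{eq:lame}, with any core contained in $B_{r'}$, by using the tensor $\mathbf C_*(\jj\delta)$ in the ring $r'<|z|<r$. Let $\mathcal T_\delta$ be its operator, normalized in the same way as $T$. For the medium \eqref{eq:lame} itself put $\mathcal T_\delta=T+\jj\delta T_1$. In both cases $\im\mathcal T_\delta\ge\delta T_1$. For $f\in\cH$ set
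\[
\cE_\delta(f)=\im\la\mathcal T_\delta u,u\ra=\im\la f,u\ra,\qquad u=\mathcal T_\delta^{-1}f .
\]
Then $\cE_\delta(f)\ge\frac\delta2\|u\|^2$, and $\cE_\delta^{1/2}$ is a norm bounded by $(2/\delta)^{1/2}\|\cdot\|$. For \eqref{eq:lame}, $\cE_\delta$ is a fixed multiple of $\E_\delta$. Let $\mathcal F_q$ be the set of sources with $\|f\|\le1$ that are supported in $\{|z|\ge q\}$.

\begin{lem}\label{lem:ring}
For a screened medium and $q>\sqrt{R^3/r}$, we have $\sup_{\mathcal F_q}\cE_\delta\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
We have $\mathcal T_\delta=\mathcal T_0+O(\delta)$ with $\mathcal T_0$ real and symmetric. For $v\in\cH$,
\[
\la f,u\ra=\la f-\mathcal T_0v,u\ra+\la v,f\ra+O(\delta\|v\|\,\|u\|),
\]
and $\la v,f\ra$ is real. Therefore
\begin{equation}\label{eq:pr}
\cE_\delta(f)\le C\big(\delta\|v\|^2+\delta^{-1}\|f-\mathcal T_0v\|^2\big).
\end{equation}

Fix $q'$ with $\sqrt{R^3/r}<q'<\min(q,R^2/r)$. Let $f\in\mathcal F_q$, and write $N=T_1^{-1}f=\kappa\Phi-z\ol{\Phi'}-\ol\Psi$ in $B_q$ with $\Phi(0)=\Psi(0)=0$. Let $\Phi_n$ and $\Psi_n$ be the Taylor polynomials of degree $n$ of $\Phi-iz\im\Phi'(0)$ and $\Psi$. The subtracted term corresponds to a rigid rotation. Put $H_n=z\ol{\Phi_n'}+\ol{\Psi_n}$ and $N_n=\kappa\Phi_n-H_n$. Uniformly in $f$,
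\begin{equation}\label{eq:tail}
\|\nabla^s(N-N_n)\|_{L^2(B_R)}\le C(R/q')^n .
\end{equation}

We construct an exact lossless solution $U$ with $U-N_n\in\cH$. Write $[\,\cdot\,]_k$ for Fourier coefficients on $\p B_R$. Define a Laurent polynomial $\phi=\sum_ka_k(z/R)^k$ by $a_0=0$ and
\[
a_k=-[H_n]_k\quad(k<0),\qquad(\kappa-1)a_k-\sigma(2-k)\,\ol{a_{2-k}}=\kappa[\Phi_n]_k\quad(k>0).
\]
The equation for $k=1$ has a real solution, because $\sigma\ne\kappa-1$ and $[\Phi_n]_1$ is real. Put $h=(z-r^2/\bar z)\ol{\phi'}$. Let $\phi_+$ and $\psi_+$ be the Laurent polynomials determined by
\[
\kappa\phi_+=(\kappa-1)\phi-h,\quad h_+=-\phi\quad\text{on }\p B_R,\qquad\text{where }h_+=z\ol{\phi_+'}+\ol{\psi_+}.
\]
By the choice of the $a_k$, neither $\phi_+-\Phi_n$ nor $\psi_+-\Psi_n$ contains positive powers of $z$. Since $a_1$ is real, $\phi$ has zero circulation on $\p B_r$. So there is a gradient field $W$ in $B_r$ that vanishes in $B_{r'}$, equals $\kappa\phi$ on $\p B_r$, and satisfies $\|W\|_{H^1}\le C\|\phi\|_{H^{1/2}(\p B_r)}$. Note that $\p W$ is real. Define
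\[
(U,\chi)=\begin{cases}
(W,\ -W/\kappa^2),&|z|<r,\\
(\kappa\phi-h,\ -(\phi+h)/\kappa),&r<|z|<R,\\
(\kappa\phi_+-h_+,\ \phi_++h_+),&|z|>R.
\end{cases}
\]
Both $U$ and $\chi$ have matching traces on the two circles. In each region, the lossless bilinear energy density of $U$ and a test function $w$ equals
\[
4\mu\re\big(\p\chi\,\ol{\p w}-\db\chi\,\ol{\db w}\big).
\]
In the ring this is due to Lemma~\ref{lem:comp}(1), and for $|z|>r$ to $(\lambda+\mu)(\kappa-1)=2\mu$. Since $\chi\in H^1_{\rm loc}$, this density has integral zero. Thus $U$ solves the homogeneous lossless equation.

Take $v=U+N-N_n\in\cH$. The medium is homogeneous outside $B_R$, so \eqref{eq:tail} gives $\|f-\mathcal T_0v\|\le C(R/q')^n$. For any $q''<q$ we have $|a_k|\le C(R/q'')^{|k|}$, and $a_k=0$ for $k<-n$. Hence $\|v\|\le C(R^2/(q'r))^n$. Choose $n$ so that $(r/R)^n$ is comparable to $\delta$. Then \eqref{eq:pr} yields $\cE_\delta(f)\le C(R^3/(rq'^2))^n$, which tends to zero.
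\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first record a stability property. Fix $\delta$ and $q>R^{3/2}$. Suppose that the energies $\cE^j_\delta$ of a sequence of media converge pointwise on $\cH$ to the energy $\cE_\delta$ of another medium. Then
\begin{equation}\label{eq:stab}
\limsup_{j\to\infty}\ \sup_{\mathcal F_q}(\cE^j_\delta)^{1/2}\le\sup_{\mathcal F_q}\cE_\delta^{1/2}+C\delta^{1/2},
\end{equation}
where $C$ depends only on $R$ and $\kappa$. To see this, fix $\rho\in C_c^\infty(B_{R^{3/2}})$ equal to $1$ on $B_R$. Write $f=T_1(\rho N)+T_1((1-\rho)N)$, where $N=T_1^{-1}f$ and $N(0)=0$. By interior regularity the first terms form a relatively compact set, on which the convergence is uniform. For the second term the solution is $(1-\rho)N/(1+\jj\delta)$ in every medium, and its energy is at most $C\delta$.

Pointwise convergence holds in two situations. The first is that of cores converging in measure, since the operators then converge strongly and have uniformly bounded inverses. The second is that in which the ring of a screened medium is filled with the coefficients $A_j$ of Lemma~\ref{lem:comp}. Let $T^{(j)}$ be the resulting operators. The functions $\zeta\mapsto\la(T^{(j)}+\zeta T_1)^{-1}f,f\ra$ are holomorphic and locally uniformly bounded off $[-1,1]$. For rational $\zeta\in[2,3]$ they converge to the corresponding function for the homogenized ring. That function is holomorphic near $[2,3]$ and, by Lemma~\ref{lem:comp}(2), in the upper half-plane. Vitali's theorem gives convergence at $\zeta=\jj\delta$.

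We now construct increasing domains $\Sigma_n\Subset B_1$, each bounded by a simple polygon, starting from any such $\Sigma_0$. Given $\Sigma_{n-1}$, surround it by a thin screening ring with outer radius $r_n\in(1-1/n,1)$, and put $q_n=\sqrt{R^3/r_n}+1/n$. By Lemma~\ref{lem:ring} there is $\delta_n<n^{-2}$ for which this screened medium has $\cE_{\delta_n}\le n^{-2}$ on $\mathcal F_{q_n}$. Fill the ring with $A_j$ for a large $j$. Approximate the set $\{A_j=1\}$ in measure by finitely many disjoint closed squares, and join them to $\Sigma_{n-1}$ by thin, disjoint polygonal channels. Two applications of \eqref{eq:stab} show that the resulting polygon $\Sigma_n$ can be made to satisfy
\[
\sup_{\mathcal F_{q_n}}\cE_{\delta_n}\le Cn^{-2},
\]
with $C$ independent of $n$. By \eqref{eq:stab} again, there is $\eta_n>0$ such that the same bound, with a larger $C$ still independent of $n$, holds for every core that differs from $\Sigma_n$ by a set of area less than $\eta_n$.

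The area added at each step can be made as small as we please. We may therefore arrange that $\Sigma=\bigcup_n\Sigma_n$ satisfies $|\Sigma\setminus\Sigma_n|<\eta_n$ for all $n$. As an increasing union of simply connected domains, $\Sigma$ is a simply connected domain. Since $q_n\to R^{3/2}$, the theorem follows.
\end{proof}

\begin{rem}
The value $\kappa=2$ is excluded because \eqref{eq:HS} preserves the relation $K=2\mu$, so that these laminates cannot reach the screening material. The construction relies on ever finer microstructure near $\p B_1$. It leaves open whether a Lipschitz core $\Sigma\subset B_1$ can fail, for some $\kappa$, to have resonant sources on a circle of radius less than $R^2$.
\end{rem}

\end{document}
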